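\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Relaxation for the Boltzmann Equation with Mass Exchange]
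{Relaxation to Equilibrium and Its Sharp Rate for the Boltzmann Equation with Mass Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the spatially homogeneous Boltzmann equation with continuous mass exchange, for cutoff hard potentials $E^\gamma b$, $0<\gamma<1$, in every dimension $d$. The exchange rate satisfies detailed balance and is comparable to a concave function of the total mass, so it may be bounded or grow linearly. Every energy-dissipating solution with finite number, mass, and energy converges strongly to the equilibrium with the same invariants. Neither finite entropy nor any higher moment is assumed. In contrast with the classical hard-potential equation, relaxation is algebraic. For every nonzero bounded datum with compact support in $(0,\infty)\times\R^d$, the $L^1$ distance to equilibrium is of exact order
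\[
 t^{-(d+2)/(2\gamma)},
\]
and we identify the leading term, which depends on the datum only through its invariants. The convergence proof rests on a new $H$-theorem for an average of truncated entropies, which is finite for all data of finite energy. The rate follows from a pointwise bound uniform in time and a Liouville theorem for the linearized equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A kinetic model is linked to thermodynamics by its trend to equilibrium. For the spatially homogeneous Boltzmann equation with cutoff hard potentials, this trend is well understood. Solutions approach a Maxwellian exponentially fast \cite{Ark88}, at a rate given by the linearized spectral gap \cite{Mou06}, and the initial entropy need not be finite \cite{Abr99,LM15}. Two facts underlie this theory: the collision frequency is bounded below, and all moments are created instantly.

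Degond and Liu \cite{DL25} introduced a Boltzmann equation in which colliding particles also redistribute their mass. For discrete masses and multiplicative exchange rates they proved entropy dissipation and found the equilibria. They then formally derived fluid equations, on the premise that collisions drive the gas to these equilibria. Luo and Liu developed the Cauchy theory for continuous masses. They obtained global solutions for bounded rates and local solutions for linearly growing rates in \cite{LL26a}, and global solutions without gelation for regularly varying rates in \cite{LL26b}. The compactness estimates of both papers hold on bounded time intervals. Convergence to equilibrium is known for some exchange models without velocities, see for example \cite{Sch20}. For the mass--velocity model we know of no such result, even when the exchange rate is constant.

Both classical facts fail for this model. Moments need not be created \cite[Remark 7.5]{LL26a}. Moreover, a particle of mass $m$ and velocity $v$ collides with an equilibrium background at a rate comparable to $r^\gamma$ when $r=m+m|v|^2$ is small. We call such particles \emph{slow}.

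We assume detailed balance and a two-sided bound on the exchange rate. Our first main result, Theorem~\ref{thm:conv}, is that every energy-dissipating solution with finite number, mass, and energy satisfies
\[
 \int(1+m+m|v|^2)\,|f(t)-\cM|\,dm\,dv\longrightarrow0,
\]
where $\cM$ is the equilibrium with the invariants of $f_0$. This covers the whole class of data in the existence theory, including data of infinite entropy.

Our second main result, Theorem~\ref{thm:rate}, gives the leading correction. Suppose that $m^{-d/2}f_0$ is bounded and rapidly decreasing, with no restriction on its size. If $\nu$ is the equilibrium collision frequency, then
\[
 f(t)=\cM+e^{-t\nu}(f_0-\cM)-\Big(\int e^{-t\nu}(f_0-\cM)\Big)\frac{\partial\cM}{\partial N}
 +o\big(t^{-(d+2)/(2\gamma)}\big),
\]
where $N$ is the particle number. The second term describes the slow particles that have not yet collided. They carry number but almost no mass or energy, and the third term is the response of the rest of the gas to this number. In particular, for bounded compactly supported data the error is of exact order $t^{-(d+2)/(2\gamma)}$, even on compact sets. Slow decay caused by a degenerate collision frequency is familiar from soft potentials \cite{CCL09} and from phonon and Bose gases \cite{LS08,ET15,GLM24}. The last three works concern linearized equations or small perturbations of equilibrium.

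The main obstacle to convergence is the possibility that most particles become slow while a few carry all the mass and energy. Finite entropy would exclude this. In its absence we cut off the derivative $\log F$ of the entropy density at a level $k$. The resulting functional is finite, but its evolution contains an error term. After averaging over $k$ on a scale $K$, the error has size $1/K$ and involves only pairs of particles at which the density is high and of comparable size. We bound the collision rate of these pairs by the entropy dissipation. The key geometric fact is that three independent outcomes of a collision have an absolutely continuous joint law. The result is a Lyapunov functional for every finite-energy solution, which gives uniform integrability for all time.

For the rate, we first propagate a pointwise bound uniformly in time. We then subtract the uncollided part of $f-\cM$, normalize the remainder, and shift time. Every limit is a bounded solution of the linearized equation on $(-\infty,0]$. We show that such solutions are stationary, and the conservation laws identify them.

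Section~\ref{sec:model} states the results, and Section~\ref{sec:geom} collects the geometric estimates. The truncated $H$-theorem is proved in Section~\ref{sec:H}, and convergence in Section~\ref{sec:conv}. Section~\ref{sec:point} establishes the pointwise bound, and Section~\ref{sec:rate} the asymptotic expansion.

\section{Model, assumptions, and main results}\label{sec:model}

Let $d\ge1$ and $X=(0,\infty)\times\R^d$. For $x=(m,v)\in X$ we write
\[
 dx=dm\,dv,\qquad r=m+m|v|^2,\qquad W=1+r.
\]

\subsection{Collision geometry}
We use the collision law of \cite{DL25,LL26a}. To a pair $x=(m,v)$, $x_1=(m_1,v_1)$ we associate
\[
 S=m+m_1,\quad \theta=\frac mS,\quad V=\frac{mv+m_1v_1}S,\quad u=v-v_1,\quad
 \hat u=\frac u{|u|},\quad E=\frac{mm_1}S|u|^2.
\]
Given $\alpha\in(0,1)$ and $\omega\in\Sph$, let $\sigma=\hat u-2(\hat u\cdot\omega)\omega$. The outgoing particles $x',x_1'$ are given by
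\[
 m'=\alpha S,\quad v'=V+\sqrt{\frac{(1-\alpha)E}{\alpha S}}\,\sigma,\qquad
 m_1'=(1-\alpha)S,\quad v_1'=V-\sqrt{\frac{\alpha E}{(1-\alpha)S}}\,\sigma.
\]
The values of a function $\psi$ at $x,x_1,x',x_1'$ are denoted by $\psi,\psi_1,\psi',\psi_1'$, and $\Delta\psi=\psi'+\psi_1'-\psi-\psi_1$. A collision preserves $S$, $V$, and $E$. Hence $\Delta\psi=0$ for all $\psi$ in
\[
 \mathcal I=\operatorname{span}\{1,\ m,\ m\,e\cdot v\ (e\in\R^d),\ m|v|^2\}.
\]

\subsection{Kernel assumptions}
\begin{enumerate}
\item[(K1)] The exchange rate $a$ is continuous, and $a(m,m_1,\alpha)=a(m_1,m,\alpha)=a(m,m_1,1-\alpha)$. There are constants $a_\pm>0$ and a positive, nondecreasing, concave function $\kappa$ on $(0,\infty)$, with $\kappa(1)=1$, such that
\[
 a_-\kappa(S)\le a(m,m_1,\alpha)\le a_+\kappa(S).
\]
\item[(K2)] The velocity kernel is $E^\gamma b(\hat u\cdot\omega)$, where $0<\gamma<1$, $b\ge0$, and $\int_{\Sph}b(\hat u\cdot\omega)\,d\omega=1$.
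\item[(K3)] Detailed balance holds: there is a continuous function $\varrho$, bounded above and below by positive constants, such that
\[
 a(m,m_1,\alpha)\varrho(m)\varrho(m_1)=a(m',m_1',\theta)\varrho(m')\varrho(m_1').
\]
\end{enumerate}
The normalization of $b$ only fixes the unit of time. Admissible rates include $a=1$, $a=m+m_1$, and $a=1+m+m_1$. They also include $\kappa(S)/(\varrho(m)\varrho(m_1))$, which for $\kappa=1$ has the multiplicative form of \cite{DL25}. A further example is $S^{(d-1)/d}g(\theta)g(\alpha)$ with $g(\theta)=(\theta^{1/d}+(1-\theta)^{1/d})^{d-1}$, whose integral in $\alpha$ is proportional to the cross section of two balls of equal density.

We always assume
\[
 \text{(IC1)}\qquad f_0\ge0,\qquad N:=\int_Xf_0\,dx>0,\qquad \int_XWf_0\,dx<\infty.
\]
For the rate of convergence we add
\[
 \text{(IC2)}\qquad\text{for every $q$ there is $C_q$ with }\ f_0\le C_q\,m^{d/2}W^{-q}.
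\]

\subsection{Weak solutions and equilibria}
Let $\PP$ be the probability measure $b(\hat u\cdot\omega)\,d\omega\,d\alpha$, and let $\EE$ be the corresponding expectation.

\begin{definition}\label{def:sol}
A \emph{solution} is a nonnegative $f\in C([0,\infty);L^1(X))$ such that, for all $t\ge0$ and all bounded Borel $\psi$,
\[
 \int_X\psi f(t)\,dx=\int_X\psi f_0\,dx+\frac12\int_0^t\!\int_{X^2}\EE[aE^\gamma\Delta\psi]\,ff_1\,dx\,dx_1\,ds,
 \qquad \int_XWf(t)\,dx\le\int_XWf_0\,dx.
\]
\end{definition}

The collision integral converges absolutely by \eqref{eq:B} below. The definition includes the energy-dissipating solutions of \cite{LL26a}. We do not use uniqueness.

The equilibria are
\begin{equation}\label{eq:M}
 \cM(x)=\zeta\,\varrho(m)\,m^{d/2}\exp\Big(-\eta m-\frac{m|v-U|^2}{2T}\Big),\qquad \zeta,\eta,T>0,\quad U\in\R^d.
\end{equation}
Exactly one of them has the same moments as $f_0$ against $\mathcal I$. Indeed, $U$ is the ratio of momentum to mass, and $dNT=\int m|v-U|^2f_0\,dx$. The mean of the density proportional to $\varrho(m)e^{-\eta m}$ decreases strictly from $\infty$ to $0$ as $\eta$ increases. This fixes $\eta$, and then $N$ fixes $\zeta$. From now on $\cM$ is this equilibrium.

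\subsection{Main results}

\begin{theorem}[Relaxation for all finite-energy data]\label{thm:conv}
Assume \textnormal{(K1)--(K3)} and \textnormal{(IC1)}. Every solution satisfies
\[
 \lim_{t\to\infty}\int_XW\,|f(t)-\cM|\,dx=0.
\]
\end{theorem}

Set
\[
 \beta=\frac{d+2}{2\gamma},\qquad
 \nu(x)=\int_X\EE[aE^\gamma]\,\cM(x_1)\,dx_1,\qquad
 \Theta(t)=\int_Xe^{-t\nu}\cM\,dx.
\]
Let $\Xi$ be the unique element of $\cM\mathcal I$ with number one and with zero mass, momentum, and energy. It is the derivative of $\cM$ in $N$ with the other invariants fixed. For $\varrho=1$,
\[
 \Xi=\frac1N\Big(2+\frac d2-\eta m-\frac{m|v-U|^2}{2T}\Big)\cM.
\]

\begin{theorem}[Asymptotic expansion]\label{thm:rate}
Assume \textnormal{(K1)--(K3)}, \textnormal{(IC1)}, and \textnormal{(IC2)}, and put $\mathcal N(t)=\int_Xe^{-t\nu}(f_0-\cM)\,dx$. For every solution and every $p\ge0$, as $t\to\infty$,
\begin{equation}\label{eq:expansion}
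 f(t)=\cM+e^{-t\nu}(f_0-\cM)-\mathcal N(t)\,\Xi+o(t^{-\beta})\qquad\text{in }L^1(X;W^pdx).
\end{equation}
In particular, $f(t)-\cM=O(t^{-\beta})$ in each of these spaces.
\end{theorem}

\begin{corollary}[Sharp rate]\label{cor:sharp}
Suppose in addition that $f_0/\cM\to\chi$ as $r\to0$. This holds with $\chi=0$ if $f_0$ has compact support in $X$. Then $\Theta(t)\asymp t^{-\beta}$ for $t\ge1$, and
\begin{align*}
 \|f(t)-\cM\|_{L^1}&=|1-\chi|\,(1+\|\Xi\|_{L^1})\,\Theta(t)+o(t^{-\beta}),\\
 f(t)-\cM&=(1-\chi)\,\Theta(t)\,\Xi+o(t^{-\beta})\qquad\text{in }L^1_{\rm loc}(X).
\end{align*}
If the limits $\varrho(0+)$ and $a(0+,m_1,\alpha)$ exist, then
\begin{equation}\label{eq:constant}
 \lim_{t\to\infty}t^\beta\Theta(t)=\frac{\zeta\varrho(0+)\Gamma(\beta)}\gamma\int_{\R^d}\nu_0(v)^{-\beta}dv,
\end{equation}
where $\nu_0(v)=\int_X\int_0^1a(0+,m_1,\alpha)|v-v_1|^{2\gamma}\cM(x_1)\,d\alpha\,dx_1$.
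\end{corollary}

\begin{remark}[Existence]
Under (IC1), solutions exist for bounded $a$ by \cite[Theorem 2.2]{LL26a}, and for the regularly varying rates of \cite{LL26b} by the main theorem of that paper. They also exist for every rate satisfying (K1) and (K3) if $\int W^{1+\gamma}f_0\,dx<\infty$, hence under (IC2). Indeed, \cite[Theorems 8.1 and 8.8]{LL26a} give a conservative local solution that continues as long as this moment is bounded. Proposition~\ref{prop:tail} below, whose proof applies on any interval of existence, supplies the bound.
\end{remark}

\begin{remark}[Role of the assumptions]
Theorem~\ref{thm:conv} needs some structure beyond that of \cite{LL26a}. For the bounded symmetric rate $a=[\theta(1-\theta)-\alpha(1-\alpha)]_+$, every collision has $\Delta e^{-m}>0$, so there is no nonzero stationary density. We do not know what happens under (K1) and (K2) alone. Theorem~\ref{thm:rate} needs a restriction on the initial number of slow particles: without one, no algebraic rate holds for all data (Remark~\ref{rem:slow}). Our proofs use compactness, so they give no explicit bound on the remainder in \eqref{eq:expansion}.
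\end{remark}

\section{Geometric estimates}\label{sec:geom}

\subsection{The reference measure and the collision rates}
Put $d\mu=\varrho(m)m^{d/2}dx$, and let $F$ and $M$ be the densities of $f\,dx$ and $\cM\,dx$ with respect to $\mu$. Unless another measure is displayed, integrals over $X$ and $X^2$ are taken against $\mu$ and $\mu\otimes\mu$. We write
\[
 \|G\|_{1,p}=\int W^p|G|,\qquad \|G\|_1=\|G\|_{1,0},\qquad \|G\|_{\infty,q}=\operatorname*{ess\,sup}W^q|G|.
\]
In the variables $(m,\sqrt m\,v)$, the measure $\mu$ is comparable to Lebesgue measure. Thus
\begin{equation}\label{eq:vol}
 \mu\{r\le y\}\asymp y^{1+d/2},\qquad m^{-s}W^{-q}\in L^1(\mu)\quad(0\le s<1,\ q>1+d/2).
\end{equation}
With $z=\sqrt E\,\hat u$, the identities $dm\,dm_1=S\,dS\,d\theta$ and $dv\,dv_1=dV\,du$ give
\begin{equation}\label{eq:pair}
 d\mu\,d\mu_1=\varrho(m)\varrho(m_1)\,S^{1+d/2}\,dS\,dV\,d\theta\,dz.
\end{equation}
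The collision measure $d\Sigma=aE^\gamma\,d\PP\,d\mu\,d\mu_1$ has two symmetries. The \emph{interchange} $(x,x_1,\alpha,\omega)\mapsto(x_1,x,1-\alpha,-\omega)$ also swaps the outputs, and preserves $\Sigma$ by (K1). The \emph{reversal} $(x,x_1,\alpha,\omega)\mapsto(x',x_1',\theta,-\omega)$ swaps $\alpha$ with $\theta$ and reflects $z$. It preserves $\Sigma$ by \eqref{eq:pair} and (K3). Define
\[
 Q^+(G,H)(x)=\int\EE[aE^\gamma G'H_1']\,d\mu_1,\qquad \nu_G(x)=\int\EE[aE^\gamma]\,G_1\,d\mu_1.
\]
Then $\int\psi\,Q^+(G,H)=\int GH_1\psi'\,d\Sigma$ and $\nu=\nu_M$, and the equation reads
\begin{equation}\label{eq:F}
 \partial_tF=Q^+(F,F)-\nu_FF.
\end{equation}
We shall use the weights
\[
 B(x,x_1)=\kappa(S)E^\gamma,\qquad \Lambda=\kappa(1+m)\Big(\frac r{1+m}\Big)^\gamma,\qquad \Upsilon=Wr^\gamma(1+m^{-\gamma}).
\]
Concavity gives $\kappa(\alpha S)\ge\alpha\kappa(S)$. Hence $aE^\gamma\asymp B$, $\frac12\min\{r,1\}^\gamma\le\Lambda\le W$, and $\Lambda\asymp r^\gamma$ on $\{m\le1\}$.

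\begin{lemma}[Rate and splitting bounds]\label{lem:rate}
For all pairs and all $\eps>0$,
\begin{gather}
 SE\le rr_1,\qquad E\le r+r_1,\qquad (1+S)E\le WW_1,\label{eq:E}\\
 B\le WW_1,\qquad B\le C\big[(1+\Lambda)W_1^\gamma+(1+\Lambda_1)W^\gamma\big],\qquad B\le\Lambda\Upsilon_1,\label{eq:B}\\
 \PP\big(\min\{W',W_1'\}<\eps(W+W_1)\big)\le C\sqrt\eps.\label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
We have $|u|^2\le(1+|v|^2)(1+|v_1|^2)$, and $E+S|V|^2$ is the energy of the pair. This gives the first two bounds in \eqref{eq:E}, and the third follows by adding them.

The function $\tilde\kappa(s)=\kappa(s)s^{-\gamma}$ satisfies
\begin{equation}\label{eq:kappa}
 \tilde\kappa(s)\le(s/s')^{1-\gamma}\tilde\kappa(s'),\qquad s\ge s'.
\end{equation}
By \eqref{eq:E}, $B\le\tilde\kappa(1+S)(WW_1)^\gamma$. Taking $s'=1$ and $s'=1+\max\{m,m_1\}$ gives the first two bounds in \eqref{eq:B}. For the third, use $B\le\tilde\kappa(1+S)(1+S^{-\gamma})(rr_1)^\gamma$ and $s'=1+m$.

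Finally, let $\theta_*=E/(E+S|V|^2)$. We have $\sqrt{m'}v'=\sqrt{\alpha S}\,V+\sqrt{(1-\alpha)E}\,\sigma$ and
\begin{equation}\label{eq:roots}
 \big|\sqrt{\alpha(1-s)}-\sqrt{(1-\alpha)s}\big|\ge|\alpha-s|,\qquad 0\le s\le1.
\end{equation}
Hence $W'\ge\min\{\frac12,\alpha,(\alpha-\theta_*)^2\}(W+W_1)$. This and the interchange prove \eqref{eq:split}.
\end{proof}

By \eqref{eq:B}, both terms on the right of \eqref{eq:F} are bounded in $L^1$. So $F$ is Lipschitz in time with values in $L^1$. For almost every $x$ it is absolutely continuous in $t$, and the chain rule and Duhamel's formula apply. Also $\int F(t)=N$.

\subsection{One outgoing particle}
The collision law gives $v'-v_1=\sqrt{m/m'}\,|u|\,\mathbf A$ and $v'-v=\sqrt{m_1/m'}\,|u|\,\mathbf A_*$, where
\[
 \mathbf A=\sqrt{\alpha\theta}\,\hat u+\sqrt{(1-\alpha)(1-\theta)}\,\sigma,\qquad
 \mathbf A_*=\sqrt{(1-\alpha)\theta}\,\sigma-\sqrt{\alpha(1-\theta)}\,\hat u.
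\]
By \eqref{eq:roots} and direct computation, the lengths $A,A_*$ of these vectors satisfy
\begin{gather}
 A^2+A_*^2=1,\qquad A\ge|1-\alpha-\theta|,\qquad A_*\ge|\alpha-\theta|,\label{eq:A}\\
 A^2SE=m'm_1|v'-v_1|^2,\qquad A_*^2SE=m'm|v'-v|^2.\label{eq:cross}
\end{gather}
The sets $\alpha=\theta$ and $\alpha=1-\theta$ are the resonances found in \cite[Lemma 4.3]{LL26a}. Put
\[
 J=\alpha^2(1-\alpha)^2(AA_*)^{d+2}\le1.
\]
By \eqref{eq:A}, $\EE\log(1/J)\le C$ uniformly in the pair.

\begin{lemma}[One-particle changes of variables]\label{lem:jac}
Let $\psi\ge0$. For fixed $x_1,m,\alpha$,
\begin{equation}\label{eq:cov}
 \int_{\R^d}\int_{\Sph}A^d\,\psi(m',v')\,b\,d\omega\ m^{d/2}dv\le\int_{\R^d}\psi(m',w)\,(m')^{d/2}dw.
\end{equation}
The same holds with $x$ and $x_1$ exchanging roles and $A_*$ in place of $A$. For fixed $x$,
\begin{equation}\label{eq:J}
 \int\EE[J(\psi'+\psi_1')]\,d\mu_1\le C\int\psi,\qquad
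 \int B\,\EE[J(\psi'+\psi_1')]\,d\mu_1\le C\nu_\psi(x).
\end{equation}
\end{lemma}

\begin{proof}
If $\hat u$ is uniform and $\omega$ has law $b(\hat u\cdot\omega)d\omega$, the law of $\mathbf A$ is invariant under $O(d)$. Its direction is therefore uniform and independent of its length. Polar coordinates in $u$ give \eqref{eq:cov}, and the proof for $A_*$ is identical.

Since $dm'=\alpha\,dm_1$ for fixed $m$ and $\alpha$, we obtain $\int\EE[\alpha A_*^d\psi']\,d\mu_1\le C\int\psi$. Next, \eqref{eq:cross} and the inequalities $m+m'\le2S$ and $\alpha\kappa(S)\le\kappa(m+m')$ give
\[
 \alpha A_*^2B(x,x_1)\le2B(x,x').
\]
These two facts prove \eqref{eq:J} for $\psi'$. The corresponding statements with $x_1$ fixed involve $A$. The interchange, which preserves $A$ and $A_*$, turns them into \eqref{eq:J} for $\psi_1'$.
\end{proof}

\begin{lemma}[Logarithmic cost of a collision]\label{lem:log}
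There is $C_0$, depending only on the kernels, such that for every $G\ge0$ with $\|G\|_{1,1}<\infty$ and every $x$,
\[
 \int G_1\,\EE\Big[aE^\gamma\Big(\log_+\frac{G'}{G_1}+\log_+\frac{G_1'}{G_1}\Big)\Big]d\mu_1\le C_0\,\nu_G(x).
\]
\end{lemma}

\begin{proof}
Use $G_1\log_+(G'/G_1)\le JG'+G_1\log(1/J)$, the same bound for $G_1'$, and \eqref{eq:J}.
\end{proof}

\subsection{Three independent outcomes}
For a given pair, choose $(\alpha_i,\omega_i)$, $i=1,2,3$, independently with law $\PP$. Let $x^{(i)}=(m^{(i)},v^{(i)})$ be the resulting values of $x'$.

\begin{lemma}[Joint law of three outcomes]\label{lem:three}
For every $\eps>0$ there are events $\mathcal G=\mathcal G(x,x_1)$ of probability at least $1-\eps$ such that, for all $\Psi\ge0$,
\[
 \int_{X^2}SE^{d/2}\,\EE\big[\one_{\mathcal G}\Psi(x^{(1)},x^{(2)},x^{(3)})\big]\le C_\eps\int_{X^3}\Psi\,d\mu^{\otimes3}.
\]
\end{lemma}

\begin{proof}
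The vector $y=\sqrt{(1-\alpha)/\alpha}\,\sigma$ has a density $p_{\hat u}$ on $\R^d$. This is clear for $d=1$, and for $d\ge2$ the map $\omega\mapsto\sigma$ is a local diffeomorphism off $\hat u^\perp$. Let $Y$ be the compact set of triples with $|y_i|\le n$ and $|y_i-y_j|\ge1/n$ for $i\ne j$. Let $\mathcal G$ be the event that $(y_1,y_2,y_3)\in Y$ and $p_{\hat u}(y_i)\le n$ for all $i$. By orthogonal invariance its probability does not depend on the pair, and it tends to one as $n\to\infty$. By \eqref{eq:pair}, it suffices to show that the image of
\begin{equation}\label{eq:threemeasure}
 \one_Y\,S^{2+d/2}E^{d-1}\,dS\,dV\,dE\,dy_1\,dy_2\,dy_3
\end{equation}
under the outcome map has a bounded density with respect to $\prod_i(m^{(i)})^{d/2}dx^{(i)}$.

The outcome map is
\[
 v^{(i)}=V+\sqrt{E/S}\,y_i,\qquad \frac1{m^{(i)}}=\mathsf q(v^{(i)}),\qquad \mathsf q(v)=\frac1S+\frac{|v-V|^2}E.
\]
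The three velocities and the $d+2$ coefficients of $\mathsf q\in\operatorname{span}\{1,v,|v|^2\}$ are smooth coordinates on its domain. Evaluations at three distinct points are linearly independent on this span. Indeed, there is an element that vanishes at two of the points, say $w$ and $w'$, and not at the third: an affine function if the points are not collinear, and $(v-w)\cdot(v-w')$ if they are. So the outcome map is a submersion wherever the $y_i$ are distinct.

Within the support of \eqref{eq:threemeasure}, the region
\[
 1<m^{(1)}<2,\qquad |v^{(1)}|<1,\qquad 1<|v^{(1)}-v^{(2)}|<2
\]
has a relatively compact preimage. Hence the image density is bounded on this region. The maps $(m,v)\mapsto(\lambda m,v_0+sv)$ commute with collisions and leave the $y_i$ unchanged. They multiply both \eqref{eq:threemeasure} and the target measure by $(\lambda^{1+d/2}s^d)^3$. The same bound therefore holds on all images of the region, and countably many of these cover $\{v^{(1)}\ne v^{(2)}\}$.
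\end{proof}

\section{An \texorpdfstring{$H$}{H}-theorem without finite entropy}\label{sec:H}

In this section, constants depend only on $d$, the kernels, $N$, and $\|F_0\|_{1,1}$. For $k>0$ put $\ell=\log F$, $F^k=\min\{F,e^k\}$, and
\[
 \phi_k(y)=\int_0^y\min\{\log_+z,k\}\,dz,\qquad \phi_-(y)=\int_0^y\log_+(1/z)\,dz.
\]
The truncated entropy and the dissipation are
\[
 \cH_k(F)=\int\big[\phi_k(F)-\phi_-(F)\big],\qquad D(G)=\int\Big(\sqrt{G'G_1'}-\sqrt{GG_1}\Big)^2d\Sigma.
\]
Since $\phi_-(y)\le Wy+e^{-W}$, we have $\int\phi_-(F)\le C$, and $\cH_k(F)$ is finite. For $K\ge2$, let $w(k)=K^{-1}e^{-(k-K)/K}$. This function is defined on $\R$ and is a probability density on $[K,\infty)$. Set
\[
 \overline{\cH}_K=\int_K^\infty w(k)\,\cH_k(F)\,dk,\qquad \overline D_K=\int_K^\infty w(k)\,D(F^k)\,dk.
\]

\subsection{The truncation error}

\begin{lemma}[Evolution of one truncated entropy]\label{lem:Hk}
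For $0\le t_0\le t$,
\[
 \cH_k(F)\Big|_{t_0}^t+\frac12\int_{t_0}^tD(F^k)\,ds
 \le\int_{t_0}^t\!\int(F-F^k)F_1^k\,\big[C_0-(k-\ell_1)_+\big]\,d\Sigma\,ds.
\]
\end{lemma}

\begin{proof}
Apply the chain rule with the bounded multiplier $\ell^{k,n}=\max\{-n,\min\{\ell,k\}\}$. Truncation is monotone and $1$-Lipschitz, so
\[
 \Delta\ell^{k,n}\le\log_+(F'/F_1)+\log_+(F_1'/F).
\]
The right side is integrable against $FF_1\,d\Sigma\,ds$, by Lemma~\ref{lem:log} and the interchange. Write $G=F^k$ and $Z=F-G$. As $n\to\infty$, Fatou's lemma gives
\[
 \cH_k(F)\Big|_{t_0}^t\le\frac12\int_{t_0}^t\!\int(GG_1+2ZG_1+ZZ_1)\,\Delta\log G\,d\Sigma\,ds.
\]
By $y\log(y'/y)\le2(\sqrt{yy'}-y)$ and the reversal, $\int GG_1\Delta\log G\,d\Sigma\le-D(G)$. Where $ZZ_1>0$, both incoming values of $G$ are maximal, so $\Delta\log G\le0$. Where $ZG_1>0$,
\[
 \Delta\log G=\log\frac{G'}{G_1}+\log\frac{G_1'}{G_1}-(k-\ell_1)_+,
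\]
and Lemma~\ref{lem:log} completes the proof.
\end{proof}

\begin{lemma}[Averaging over the level]\label{lem:avg}
There is $C_1$ such that, for $K\ge2C_1$,
\[
 \overline{\cH}_K\Big|_{t_0}^t+\frac12\int_{t_0}^t\overline D_K\,ds
 \le\frac CK\int_{t_0}^t\!\int_K^\infty w(k)\Big(\int_{\Pi_k}BFF_1\Big)dk\,ds,
\]
where $\Pi_k=\{(x,x_1):K/2\le\ell,\ell_1\le k,\ |\ell-\ell_1|\le C_1\}$.
\end{lemma}

\begin{proof}
At each time, the average of the error in Lemma~\ref{lem:Hk} is $\frac12\int FF_1[\mathcal E(\ell,\ell_1)+\mathcal E(\ell_1,\ell)]\,d\Sigma$, where
\[
 \mathcal E(\ell,\ell_1)=\int_K^\infty w(k)\,(1-e^{k-\ell})_+\min\{1,e^{k-\ell_1}\}\,\big[C_0-(k-\ell_1)_+\big]\,dk.
\]
Let $y=\min\{\ell,\ell_1\}$. The integrand can be positive only for $k<y+C_0$, and there it is at most $C_0w(k)e^{k-y}$. Its positive part thus contributes at most $C_2w(y)\one_{\{y>K-C_0\}}$, with $C_2=2C_0e^{C_0}$.

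Take $C_1=C_0+2+8C_2$. Suppose that $y=\ell_1>K-C_0$ and $\ell>\ell_1+C_1$. The interval $C_1-2\le k-\ell_1\le C_1-1$ lies in $[K,\infty)$. On it, $w(k)\ge w(y)/2$ and $1-e^{k-\ell}\ge1/2$, so it contributes at most $-2C_2w(y)$. Consequently, in all cases,
\[
 \mathcal E(\ell,\ell_1)+\mathcal E(\ell_1,\ell)\le2C_2\,w(y)\,\one_{\{y\ge K/2,\ |\ell-\ell_1|\le C_1\}}.
\]
For a pair in the last set,
\[
 \int_K^\infty w(k)\one_{\Pi_k}\,dk\ge Kw(\max\{K,y+C_1\})\ge Kw(y)/2.\qedhere
\]
\end{proof}

\subsection{Collisions at high density}
We first extract a reservoir of ordinary particles.

\begin{lemma}[Reservoir]\label{lem:res}
There is $c_1\in(0,1)$ with the following property. Let $L\ge2$, suppose that $\int_{\{F>L\}}F\le N/4$, and put
\[
 \Omega=\{c_1\le F\le L,\ \ W\le8\|F_0\|_{1,1}/N,\ \ m\ge c_1/L\},\qquad G=F\one_\Omega.
\]
Then
\begin{equation}\label{eq:res}
 \int G\ge N/2,\qquad \nu_G\ge L^{-C}\Lambda,\qquad B(x,x_1)\le L^C\nu_G(x)\quad\text{for }x_1\in\Omega.
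\end{equation}
Moreover, there is $C_3$ such that
\begin{equation}\label{eq:tri}
 B(x,x_1)\le C[\nu_G(x)+\nu_G(x_1)]\qquad\text{if }S\le2c_1/L\ \text{ or }\ E\le L^{-C_3}.
\end{equation}
\end{lemma}

\begin{proof}
The condition on $W$ removes at most $N/8$ particles. Among the remaining particles with $F\le L$, the conditions $F\ge c_1$ and $m\ge c_1/L$ remove at most $Cc_1$. This gives the first bound if $c_1$ is small.

For each $v$ we have $\int_{\{|v_1-v|<c/L\}}G_1\le CL(c/L)^d\le N/4$ if $c$ is small. At the other points of $\Omega$, the bound $|v_1|\le C\sqrt L$ gives $1+|v|\le L^C|v-v_1|$. Also
\[
 \frac{mm_1}S\ge\frac{c_1}L\,\frac m{1+m},\qquad \kappa(S)\ge\frac{c_1}L\,\kappa(1+m).
\]
Hence $\nu_G\ge L^{-C}\Lambda$. The third bound follows from \eqref{eq:B}, since $\Upsilon\le L^C$ on $\Omega$.

Let $S\le2c_1/L$ and $x_2\in\Omega$. Then $S\le2m_2$, so $\kappa(S)\le2\kappa(m_2)$ and
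\[
 E(x,x_1)\le2m|v-v_2|^2+2m_1|v_1-v_2|^2\le6E(x,x_2)+6E(x_1,x_2).
\]
Thus $B(x,x_1)\le C[B(x,x_2)+B(x_1,x_2)]$, and integration against $G(x_2)$ gives \eqref{eq:tri}. If $S>2c_1/L$, assume $m\ge m_1$. Then $\nu_G(x)\ge L^{-C}\kappa(1+m)$, while $B\le2\kappa(1+m)E^\gamma$. This gives \eqref{eq:tri} when $E\le L^{-C_3}$ and $C_3$ is large.
\end{proof}

\begin{lemma}[Dissipation controls high-density pairs]\label{lem:high}
There is $\delta\in(0,1)$ such that the following holds for all large $K$, with $L=e^{\delta K}$. If $\int_{\{F>L\}}F\le N/4$, then
\[
 \int_{\Pi_k}BFF_1\le C\,D(F^k)\qquad\text{for all }k\ge K.
\]
\end{lemma}

\begin{proof}
Let $G$ be the reservoir and put $I=\int_{\{\ell\ge K/4\}}F^k\nu_G$. The exponents in the factors $L^C$ below do not depend on $\delta$.

Step 1: collisions with the reservoir. We show that $I\le CD(F^k)$. The set $O=\{\ell>K/10\}$ has measure at most $Ne^{-K/10}$. Suppose that $\ell(x)\ge K/4$, $x_1\in\Omega$, and $x',x_1'\notin O$. Then $F'F_1'\le e^{K/5}\le F^kG_1/4$ for large $K$, so the integrand of $D(F^k)$ is at least $F^kG_1/4$.

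Choose $J_0>0$ with $\PP(J\ge J_0)\ge1/2$ for all pairs. By \eqref{eq:res} and \eqref{eq:J},
\[
 \int BG_1\,\PP\big(J\ge J_0,\ \{x',x_1'\}\cap O\ne\emptyset\big)\,d\mu_1\le L^Ce^{-K/10}\nu_G(x).
\]
For small $\delta$ and large $K$, it follows that $\int BG_1\PP(x',x_1'\notin O)\,d\mu_1\ge c\,\nu_G(x)$. Multiply by $F^k(x)$ and integrate over $\{\ell\ge K/4\}$.

Step 2: pairs with small $S$ or small $E$. The pairs of $\Pi_k$ covered by \eqref{eq:tri} contribute at most $CNI$. From now on $S>2c_1/L$ and $E>L^{-C_3}$.

Step 3: pairs whose outputs have lower density. For a pair in $\Pi_k$, put $j=\lfloor\min\{\ell,\ell_1\}\rfloor$ and $O_j=\{\ell\ge j-1\}$. If $x',x_1'\notin O_j$, then $F'F_1'\le e^{-2}FF_1$, and the integrand of $D(F^k)$ is at least $(1-e^{-1})^2FF_1$. So the pairs for which this event has probability at least $1/2$ contribute at most $CD(F^k)$.

Step 4: the remaining pairs. By the interchange, it suffices to consider those with $\PP(x'\in O_j)\ge1/4$. Three independent outcomes then all lie in $O_j$ with probability at least $1/64$. Take $\mathcal G$ from Lemma~\ref{lem:three} with $\eps=1/256$. By \eqref{eq:split}, for a small constant $c$, with probability at least $1/128$ the three outcomes lie in $O_j$, the event $\mathcal G$ occurs, and
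\[
 W(x^{(1)}),\,W(x^{(2)})\ge c(W+W_1),\qquad m^{(3)}\ge cS.
\]
In that case $B\le CW(x^{(1)})W(x^{(2)})$ and $\nu_G(x^{(3)})\ge L^{-C}$. Since $FF_1\le Ce^{2j}$ and $SE^{d/2}\ge L^{-C}$,
\[
 BFF_1\le L^Ce^{2j}\,SE^{d/2}\,\EE\Big[\one_{\mathcal G}\,(W\one_{O_j})(x^{(1)})\,(W\one_{O_j})(x^{(2)})\,(\nu_G\one_{O_j})(x^{(3)})\Big].
\]
We have $\int_{O_j}W\le Ce^{-j}$. Since $K/4\le j-1\le k$, we also have $\int_{O_j}\nu_G\le e^{1-j}I$. By Lemma~\ref{lem:three}, these pairs contribute at most
\[
 \sum_{j\ge K/2-1}L^Ce^{2j}e^{-3j}I\le I
\]
for small $\delta$ and large $K$. Together with Step 1, this proves the lemma.
\end{proof}

\subsection{The entropy bootstrap}

\begin{theorem}[Truncated $H$-theorem]\label{thm:H}
Assume \textnormal{(IC1)}. There is $K_0$, depending on $f_0$, such that every solution satisfies
\begin{equation}\label{eq:H}
 \overline{\cH}_K(t)+\frac14\int_{t_0}^t\overline D_K\,ds\le\overline{\cH}_K(t_0),\qquad 0\le t_0\le t,\quad K\ge K_0.
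\end{equation}
The family $\{F(t)\}_{t\ge0}$ is uniformly integrable, and there is $c_*>0$, depending on $f_0$, with
\begin{equation}\label{eq:lower}
 \nu_{F(t)}\ge c_*\Lambda,\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Let $L=e^{\delta K}$. The ratio $\phi_K(y)/y$ is nondecreasing, and $\phi_K(L)/L\ge\delta K-1$. Hence
\begin{equation}\label{eq:boot}
 (\delta K-1)\int_{\{F>L\}}F\le\int\phi_K(F)\le\overline{\cH}_K+C.
\end{equation}
The density $w$ has mean $2K$. By Jensen's inequality and dominated convergence,
\[
 \overline{\cH}_K(0)\le\int F_0\min\{\log_+F_0,2K\}=o(K).
\]
Take $K$ so large that the right side of \eqref{eq:boot} at $t=0$ is at most $N(\delta K-1)/8$.

Suppose that $\int\phi_K(F)\le N(\delta K-1)/4$ on $[0,t_*]$. Then Lemma~\ref{lem:high} applies on this interval. The error in Lemma~\ref{lem:avg} is at most $CK^{-1}\int_{t_0}^t\overline D_K\,ds$, which gives \eqref{eq:H} on $[0,t_*]$ for large $K$. By \eqref{eq:boot}, the assumed bound improves by a factor of two. The function $t\mapsto\int\phi_K(F(t))$ is continuous because $\phi_K$ is Lipschitz. So the assumed bound and \eqref{eq:H} hold for all time.

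Now \eqref{eq:boot} gives $\sup_t\int_{\{F>e^{\delta K}\}}F\to0$ as $K\to\infty$. Finally, \eqref{eq:lower} follows from \eqref{eq:res} with $K=K_0$.
\end{proof}

From here on, constants may depend on $f_0$, but not on time.

\section{Uniform tails and convergence to equilibrium}\label{sec:conv}

\subsection{Tightness of mass and energy}
We use the affine truncations of \cite[Section 7]{LL26a}. As in \cite{LL26b}, collisions between large particles are absorbed by collisions of large particles with small ones, thanks to a factor $W^{\gamma-1}$. To make the estimate uniform in time, we let the truncation level move. Step 2 follows the classical argument that energy cannot decrease \cite{MW99,Lu99}.

\begin{proposition}[Uniform tail estimate]\label{prop:tail}
Every solution conserves $\int\varphi F$ for all $\varphi\in\mathcal I$, and
\begin{equation}\label{eq:tight}
 \lim_{R\to\infty}\sup_{t\ge0}\int_{\{W>R\}}WF(t)=0.
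\end{equation}
For every $p>1$, $\sup_t\|F(t)\|_{1,p}\le\|F_0\|_{1,p}+C_p$.
\end{proposition}

\begin{proof}
Fix $p>1$ and write $\hat z=\min\{z,R\}$. Define $\Phi_R$ by $\Phi_R(0)=0$ and $\Phi_R'(z)=(\hat z/R)^{p-1}$. Then $z-\Phi_R(z)$ is bounded, and
\begin{equation}\label{eq:dR}
 -R\,\partial_R\Phi_R(z)=\tfrac{p-1}p\,R^{1-p}\hat z^{\,p}.
\end{equation}

Step 1: the collision estimate. Let $\varphi\in\mathcal I$ satisfy $W/2\le\varphi\le2W$. We claim that, for large $R$,
\begin{equation}\label{eq:povz}
 \frac12\int FF_1\,\Delta\Phi_R(\varphi)\,d\Sigma\le R^{1-p}\Big(C-c_p\int\hat\varphi^{\,p}F\Big).
\end{equation}
The defect
\[
 \mathsf d(z,z_1)=\Phi_R(z+z_1)-\Phi_R(z)-\Phi_R(z_1)=\int_0^{\hat z}\!\int_0^{\hat z_1}\Phi_R''(s+s_1)\,ds_1\,ds
\]
is nondecreasing in each argument. For $z\ge z_1$ it is comparable to $R^{1-p}\hat z^{\,p-1}\hat z_1$. We have $\Delta\Phi_R(\varphi)=\mathsf d(\varphi,\varphi_1)-\mathsf d(\varphi',\varphi_1')$. So \eqref{eq:split} gives, for $\varphi\ge\varphi_1$,
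\[
 R^{p-1}\EE[aE^\gamma\Delta\Phi_R(\varphi)]\le B\big(C\hat\varphi^{\,p-1}\hat\varphi_1-c\hat\varphi^{\,p}\big).
\]
The positive term is absorbed unless $\hat\varphi$ and $\hat\varphi_1$ are comparable. By the second bound in \eqref{eq:B} and symmetry, the comparable pairs contribute at most
\[
 C\int(1+\Lambda)\hat\varphi^{\,p}F\int_{\{W_1\ge c\hat\varphi\}}W_1^\gamma F_1\le C\int(1+\Lambda)\hat\varphi^{\,p+\gamma-1}F.
\]
By \eqref{eq:lower}, the negative term contributes at most $-c\int\Lambda\hat\varphi^{\,p}F$. Since $\gamma<1$ and $\Lambda\ge1/2$ on $\{W\ge2\}$, the negative term dominates wherever $\hat\varphi$ exceeds a fixed constant. For large $R$, the quantities $W$ and $\Lambda$ are bounded elsewhere. This proves \eqref{eq:povz}.

Step 2: conservation. Test the equation with the bounded function $\varphi-\Phi_R(\varphi)$, use \eqref{eq:povz}, and let $R\to\infty$. This gives $\int\varphi F(t)\ge\int\varphi F_0$. Apply it to $\varphi=W\pm\psi/2$, where $\psi\in\mathcal I$ and $|\psi|\le W$. By Definition~\ref{def:sol}, the sum of the two inequalities holds in the reverse direction too. So both are equalities.

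Step 3: a moving level. Fix $t$ and put $R(s)=Re^{c_p(t-s)}$. Test with $W-\Phi_{R(s)}(W)$ and use Step 2. By \eqref{eq:dR} and \eqref{eq:povz},
\[
 \frac d{ds}\int\Phi_{R(s)}(W)F(s)\le CR(s)^{1-p}.
\]
Since $\Phi_R$ decreases with $R$, we obtain $\int\Phi_R(W)F(t)\le\int\Phi_R(W)F_0+CR^{1-p}$. The right side tends to zero as $R\to\infty$, and $\Phi_R(W)\ge W/2$ for $W\ge2R$. This proves \eqref{eq:tight}. The moment bound follows because $pR^{p-1}\Phi_R(z)\uparrow z^p$.
\end{proof}

\subsection{Identification of the equilibria}
We adapt the classical differentiation argument for collision invariants. For discrete masses the corresponding result is in \cite{DL25}.

\begin{lemma}[Invariants and equilibria]\label{lem:inv}
If $\varphi\in L^1_{\rm loc}(X)$ and $\Delta\varphi=0$ $\Sigma$-almost everywhere, then $\varphi\in\mathcal I$. If $0\le G\in L^1(\mu)$ is nonzero and $G'G_1'=GG_1$ $\Sigma$-almost everywhere, then $\varrho m^{d/2}G$ has the form \eqref{eq:M}.
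\end{lemma}

\begin{proof}
Let $\Psi$ be $\varphi+\varphi_1$ or $GG_1$. For almost every $(S,V,E)$, the bounded function $g=\arctan\Psi$ of $(\theta,\hat u)$ satisfies $g(\theta,\hat u)=\EE g(\alpha,\sigma)$. So it is independent of $\theta$ and is fixed by the operator $g\mapsto\EE g(\sigma)$. For $d=1$ we have $\sigma=-\hat u$, so $g$ is constant. For $d\ge2$, by the Funk--Hecke formula, the operator multiplies spherical harmonics of degree $n\ge1$ by $\EE P_n(\hat u\cdot\sigma)$, where $P_n$ is the Gegenbauer polynomial with $P_n(1)=1$. This number is less than one, since $P_n<1$ off a finite subset of $[-1,1]$. Again $g$ is constant. Thus $\Psi$ depends only on $(S,V,E)$.

The vector field
\[
 \partial_m-\partial_{m_1}-\frac u2\cdot\Big(\frac1m\nabla_v+\frac1{m_1}\nabla_{v_1}\Big)
\]
annihilates the total mass, momentum, and energy. Hence it annihilates $\Psi$ in the sense of distributions. For $\Psi=GG_1$ and $\mathsf p=m^{-1}\nabla_vG$, this reads
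\[
 \big(\partial_mG-\tfrac12v\cdot\mathsf p\big)G_1+\tfrac12\mathsf p\cdot v_1G_1
 =G\big((\partial_mG)_1+\tfrac12(v-v_1)\cdot\mathsf p_1\big).
\]
The function $G_1$ and the $d$ components of $v_1G_1$ are linearly independent. Testing in $x_1$ against a dual family in $C_c^\infty(X)$, we find that $\mathsf p$ and $\partial_mG$ are products of $G$ with polynomials in $v$ of degree at most two. Hence $G$ is smooth. By uniqueness for linear differential equations along segments, it is positive. So, for $\varphi=\log G$, both $m^{-1}\nabla_v\varphi$ and $\partial_m\varphi$ are such polynomials. For $\Psi=\varphi+\varphi_1$, the same testing gives this conclusion directly.

It follows that $\varphi=c+m\,\mathsf q(v)$ with $\deg\mathsf q\le2$. If $\mathsf q_2$ is the quadratic part of $\mathsf q$, then $\varphi+\varphi_1=2c+S\mathsf q(V)+E\mathsf q_2(\hat u)$. So $\mathsf q_2$ is constant on the sphere and $\varphi\in\mathcal I$. Integrability of $G$ forces the signs in \eqref{eq:M}.
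\end{proof}

\subsection{Strong convergence}
Step 2 below is an analogue of Lions' compactness theorem for the gain term \cite{Lio94}. Here it follows from Lemma~\ref{lem:three}.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Step 1: vanishing dissipation. By Theorem~\ref{thm:H} and \eqref{eq:tight}, the family $\{WF(t)\}$ is uniformly integrable and tight. Put $\mathcal D(G)=\int|G'G_1'-GG_1|\,d\Sigma$. By \eqref{eq:B} and the Cauchy--Schwarz inequality,
\[
 \mathcal D(F)\le C\|F-F^k\|_{1,1}+CD(F^k)^{1/2}.
\]
The first term tends to zero as $k\to\infty$, uniformly in time. By \eqref{eq:H}, $\int_0^\infty D(F^k)\,dt<\infty$ for almost every large $k$. Hence $\int_t^{t+1}\mathcal D(F)\,ds\to0$.

Given $t_n\to\infty$, we can therefore choose $s_n$ with $s_n-t_n\to0$ such that $F_n=F(s_n)$ satisfies $\mathcal D(F_n)\to0$. By the Dunford--Pettis theorem \cite{DU77}, along a subsequence $F_n$ converges weakly in $L^1(W\mu)$ to some $G$.

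Step 2: compactness of the gain. Let $\psi_n\to0$ weakly-$*$ in $L^\infty$. We claim that $\int\psi_nQ^+(F_n,F_n)\to0$. The functions $\Psi_n(x,x_1)=\EE[a\psi_n']/\kappa(S)$ are uniformly bounded. For a set $\Pi\subset X^2$ of finite measure,
\[
 \int_\Pi\Psi_n^2=\int\psi_n(x^{(1)})\,\psi_n(x^{(2)})\,d\pi,
\]
where $\pi$ is a finite measure independent of $n$. By Lemma~\ref{lem:three}, with $\eps\to0$, it is absolutely continuous. Since $\psi_n\otimes\psi_n\to0$ weakly-$*$, the right side tends to zero. So $\Psi_n\to0$ in measure on $\Pi$. The family $B\,F_n\otimes F_n$ is uniformly integrable and tight by \eqref{eq:B}, and the claim follows.

Step 3: the limit. Let $O\subset X$ be compact and $\varsigma_n=\operatorname{sgn}(F_n-G)$. We may assume that $\varsigma_n\to\varsigma$ weakly-$*$. The frequencies $\nu_{F_n}$ converge pointwise, and they are bounded below on $O$ by \eqref{eq:lower}. So Step 2 applies to $\psi_n=\one_O(\varsigma_n-\varsigma)/\nu_{F_n}$. Since $\|Q^+(F_n,F_n)-\nu_{F_n}F_n\|_1\le\mathcal D(F_n)$, we get $\int_OF_n(\varsigma_n-\varsigma)\to0$. Therefore
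\[
 \int_O|F_n-G|=\int_OF_n(\varsigma_n-\varsigma)-\int_OG(\varsigma_n-\varsigma)+\int_O(F_n-G)\varsigma\longrightarrow0.
\]
Thus $F_n\to G$ strongly in $L^1(W\mu)$, and $\mathcal D(G)=0$. By Lemma~\ref{lem:inv} and conservation, $G=M$. As $F$ is Lipschitz in $L^1$, also $F(t_n)\to M$ in $L^1$, and hence in $L^1(W\mu)$ by \eqref{eq:tight}. Every sequence $t_n\to\infty$ has such a subsequence, which proves the theorem.
\end{proof}

\section{Pointwise bounds uniform in time}\label{sec:point}

\subsection{Negative mass moments}
We write $\hat m=\min\{m,1\}$ and $\hat r=\min\{r,1\}$, and fix $\vartheta\in(1,1/\gamma)$.

\begin{lemma}[Small-mass estimate]\label{lem:neg}
Suppose that $\|F_0\|_{1,p}<\infty$ for all $p$, and that $\int(m^{-s_0}+r^\gamma m^{-\gamma-s_0})F_0<\infty$ for some $s_0>0$. Then there is $\eps>0$ such that
\[
 \sup_{t\ge0}\int W^p\Upsilon^{1+\eps}F(t)<\infty\qquad\text{for all }p.
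\]
\end{lemma}

By \eqref{eq:vol}, the hypotheses hold under (IC2).

\begin{proof}
Decrease $s_0$ so that $s_0+\vartheta\gamma<1$.

Step 1: a first negative moment. For $\eps>0$ and $\tau\ge0$, put
\[
 \psi_\tau(m)=(\hat m+\eps)^{-s_0}(1+c\tau\hat m^\gamma)^{-\vartheta}.
\]
By \eqref{eq:lower}, we can choose $c$ so that $-\partial_\tau\psi_\tau\le\frac12\nu_F\psi_\tau$. The function $\psi_\tau$ is nonincreasing, and $\psi_\tau(\alpha S)\le\alpha^{-s_0-\vartheta\gamma}\psi_\tau(S)$. Hence
\[
 \int\psi_\tau Q^+(F,F)\le C\int_{X^2}B\,\psi_\tau(S)FF_1.
\]
For $S\le S_0\le1$ we have $B\le C(\Lambda+\Lambda_1)$. These pairs contribute at most $C\int\Lambda\psi_\tau F\int_{\{m\le S_0\}}F$. By uniform integrability and tightness, this is at most $\frac12\int\nu_F\psi_\tau F$ for a small fixed $S_0$. The other pairs contribute at most $C(1+\tau)^{-\vartheta}$. Thus
\[
 \frac d{ds}\int\psi_{t-s}F(s)\le C(1+t-s)^{-\vartheta}.
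\]
Integrating and letting $\eps\to0$, we get $\sup_t\int\hat m^{-s_0}F(t)<\infty$.

Step 2: iteration. Call $s\ge0$ admissible if $\sup_t\int W^p\hat r^\gamma\hat m^{-s}F<\infty$ for all $p$. By Proposition~\ref{prop:tail}, $0$ is admissible. Let $s\le\gamma$ be admissible. Since $s+s_0<1$, and $B\le r^\gamma+r_1^\gamma$ for $S\le1$,
\[
 \int\hat m^{-s-s_0}Q^+(F,F)\le C+C\int r^\gamma\hat m^{-s}F\int\hat m^{-s_0}F\le C.
\]
By \eqref{eq:lower},
\[
 F(t)\le F_0+\int_0^te^{-c\tau\hat r^\gamma}Q^+(F,F)(t-\tau)\,d\tau.
\]
Also $\hat r^\gamma e^{-c\tau\hat r^\gamma}\le C_\eps(1+\tau)^{-1-\eps}\hat m^{-\eps}$. So $\int\hat r^\gamma\hat m^{-s-s_0+\eps}F(t)$ is bounded for every $\eps>0$. H\"older's inequality and the moment bounds show that every exponent in $[0,s+s_0)$ is admissible. After finitely many steps, some $s>\gamma$ is admissible, and this implies the assertion.
\end{proof}

\begin{remark}[No algebraic rate for general data]\label{rem:slow}
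Let $f_0=m^{s-1}\one_{\{m<1,\,|v|<1\}}$, with $0<s<1+d/2$. Lemma~\ref{lem:neg} and \eqref{eq:B} give $\nu_F\le C\Lambda$, so $f(t)\ge e^{-Ct\Lambda}f_0$. For $t\ge1$, the set $\{r\le t^{-1/\gamma}\}$ therefore contains at least $ct^{-s/\gamma}$ particles, against $O(t^{-\beta})$ at equilibrium. Hence $\|f(t)-\cM\|_{L^1}\ge ct^{-s/\gamma}$ for large $t$, where $s$ can be arbitrarily small.
\end{remark}

\subsection{A Young inequality for the gain}
Pointwise bounds and Young inequalities for the classical gain term can be found in \cite{Ark83,ACG10}. Here the estimate has to retain the vanishing factor $\Lambda$, and one of its two constants has to be small. Fix $q\ge2$, and put $\|G\|_*=\int W^q\Upsilon|G|$.

\begin{lemma}[Weighted Young inequality]\label{lem:young}
For $0<\delta\le1/2$,
\[
 \big\|Q^+(G,H)/\Lambda\big\|_{\infty,q}+\big\|Q^+(H,G)/\Lambda\big\|_{\infty,q}
 \le C_\delta\|G\|_{\infty,q}\|H\|_*+C\delta\,\|G\|_*\|H\|_{\infty,q}.
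\]
\end{lemma}

\begin{proof}
Let $\tau=(1+S)/(1+m')$, so that $1\le\tau\le\min\{1+S,1/\alpha\}$. By \eqref{eq:E},
\[
 W'\le1+2\alpha(W+W_1)+2E\le8WW_1/\tau.
\]
By \eqref{eq:cross}, $A^2SE\le r'r_1$. With \eqref{eq:kappa}, this gives $B/\Lambda'\le A^{-2}\tau(1+S^{-\gamma})r_1^\gamma$. Since $q\ge2$,
\begin{equation}\label{eq:weights}
 \frac B{\Lambda'}\Big(\frac{W'}W\Big)^q\le CA^{-2}\,W_1^qr_1^\gamma\,\frac{1+S^{-\gamma}}\tau.
\end{equation}
The same holds with $x$ and $x_1$ exchanging roles and $A_*$ in place of $A$.

Let $G,H,\psi\ge0$ with $\int\psi=1$. By duality, we have to estimate $\int GH_1(W^q\psi/\Lambda)'\,d\Sigma$. On $\{A\ge\delta\}$, we use $G\le\|G\|_{\infty,q}W^{-q}$, \eqref{eq:weights}, and $A^{-2}\le\delta^{-d-2}A^d$. Fix $x_1$, apply \eqref{eq:cov}, and write $dm\,d\alpha=S^{-1}dS\,dm'$. The remaining integral in $S$ is
\[
 \int_{\max\{m_1,m'\}}^\infty\frac{1+m'}{1+S}\,(1+S^{-\gamma})\,\frac{dS}S\le C(1+m_1^{-\gamma}).
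\]
So this region contributes at most $C_\delta\|G\|_{\infty,q}\|H\|_*$.

On $\{A<\delta\}$, \eqref{eq:A} gives $A_*\ge1/2$ and $|1-(m+m')/S|<\delta$. We repeat the computation with $x$ fixed and $H$ bounded pointwise. Now $S\ge m$ ranges over a set of measure at most $C\delta$ for $dS/S$, so the integral in $S$ is at most $C\delta(1+m^{-\gamma})$. This gives the second term.

For $Q^+(H,G)$, we split according to whether $A_*\ge\delta$, and use $\alpha-\theta=(m_1+m')/S-1$.
\end{proof}

\begin{proposition}[Uniform pointwise bound]\label{prop:Linf}
Under \textnormal{(IC2)}, $\sup_{t\ge0}\|F(t)\|_{\infty,q}<\infty$ for every $q$.
\end{proposition}

\begin{proof}
Step 1: absorption. Let $0\le G\le F(t)$. Split $G=G^\flat+G^\sharp$, where $G^\sharp=G\one_{\{W^qF(t)>n\}}$. Then $\|G^\flat\|_{\infty,q}\le n$, and $\|G\|_*\le C$ by Lemma~\ref{lem:neg}. The set $\{W^qF(t)>n\}$ has measure at most $C/n$. Uniform integrability, Lemma~\ref{lem:neg}, and H\"older's inequality give $\|G^\sharp\|_*\le\eps_n$, where $\eps_n\to0$ independently of $t$ and $G$.

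Apply Lemma~\ref{lem:young} to the pairs $(G^\flat,G)$ and $(G,G^\sharp)$. This gives
\[
 \|Q^+(G,G)/\Lambda\|_{\infty,q}\le C_\delta n+(C\delta+C_\delta\eps_n)\|G\|_{\infty,q}.
\]
Choosing first $\delta$ and then $n$, and using \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:absorb}
 W^qQ^+(G,G)\le\nu_{F(t)}\big(C+\tfrac12\|G\|_{\infty,q}\big).
\end{equation}

Step 2: monotone approximation. Let $F^{(0)}=0$, and solve
\[
 \partial_tF^{(j+1)}+\nu_FF^{(j+1)}=Q^+(F^{(j)},F^{(j)}),\qquad F^{(j+1)}(0)=F_0.
\]
By Duhamel's formula, $F^{(j)}$ increases to a limit $\underline F\le F$. By \eqref{eq:absorb} and induction,
\[
 \|F^{(j)}(t)\|_{\infty,q}\le\max\{\|F_0\|_{\infty,q},2C\}.
\]
It remains to show that $Z=F-\underline F$ vanishes. It satisfies $\partial_tZ\le Q^+(Z,F)+Q^+(F,Z)-\nu_FZ$. All moments are finite, so
\[
 \frac d{dt}\|Z\|_{1,1}\le\int ZF_1(W'+W_1'-W)\,d\Sigma=\int ZF_1W_1\,d\Sigma\le C\|Z\|_{1,1}.
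\]
Since $Z(0)=0$, Gronwall's inequality gives $Z=0$.
\end{proof}

\section{The sharp rate of relaxation}\label{sec:rate}

In this section we assume (IC2). Lemma~\ref{lem:res}, applied to $M$, and \eqref{eq:B} give $\nu\asymp\Lambda$. By \eqref{eq:vol}, for $s\ge0$, $t\ge1$, and large $q$,
\begin{equation}\label{eq:laplace}
 \int r^se^{-t\nu}W^{-q}\asymp t^{-\beta-s/\gamma}.
\end{equation}

\subsection{The equation for the difference}
The difference $g=F-M$ satisfies $\partial_tg+\nu g=\cS$, where
\begin{align*}
 \cS&=Q^+(g,F)+Q^+(M,g)-F\nu_g=\cK g+Q^+(g,g)-g\nu_g,\\
 \cK g&=Q^+(g,M)+Q^+(M,g)-M\nu_g.
\end{align*}
We shall use the following consequence of \eqref{eq:split}. For $p\ge2$, the quantity $(W+W_1)^p-(W')^p-(W_1')^p$ is nonnegative, and it is at least $cW^p$ with probability at least $1/2$. By Young's inequality,
\[
 \EE\big[aE^\gamma\big((W')^p+(W_1')^p+W_1^p-W^p\big)\big]\le B\,(CW_1^p-cW^p).
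\]
For $Z=M$ or $Z=F(t)$, the bounds \eqref{eq:B} and \eqref{eq:lower} and Lemma~\ref{lem:neg} then give
\begin{equation}\label{eq:linpovz}
 \int\EE\big[aE^\gamma\big((W')^p+(W_1')^p+W_1^p-W^p\big)\big]Z_1\,d\mu_1\le\Lambda\,(C-cW^p).
\end{equation}

\begin{lemma}[Source and moment estimates]\label{lem:source}
Let $p,q\ge2$. The quantity $\|\cS(t)/\Lambda\|_{\infty,q}$ is bounded and tends to zero as $t\to\infty$. Moreover,
\begin{gather}
 \|e^{-s\nu}\cS(t)\|_1\le C(1+s)^{-\vartheta}\|g(t)\|_{1,1},\qquad s\ge0,\label{eq:S1}\\
 \frac d{dt}\|g\|_{1,p}\le C\|g\|_1-c\|g\|_{1,p}.\label{eq:gp}
\end{gather}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:conv}, Proposition~\ref{prop:Linf}, and dominated convergence, $\|g(t)\|_*\to0$. Lemma~\ref{lem:young} and \eqref{eq:B} give $\|\cS/\Lambda\|_{\infty,q}\le C_\delta\|g\|_*+C\delta$ for every $\delta$. This is the first assertion.

Next, $e^{-s\nu}\le C(1+s)^{-\vartheta}\hat m^{-\vartheta\gamma}$. Since $\vartheta\gamma<1$, we have $\EE(\hat m')^{-\vartheta\gamma}\le C\min\{\hat m^{-\vartheta\gamma},\hat m_1^{-\vartheta\gamma}\}$. So in each term of $\cS$ the singular weight can be placed on $F$ or $M$. Now \eqref{eq:S1} follows from $B\le WW_1$ and $\int W\hat m^{-\vartheta\gamma}(F+M)\le C$.

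Finally, with $Z=(F+M)/2$ we have $\partial_tg=Q^+(g,Z)+Q^+(Z,g)-Z\nu_g-\nu_Zg$. Multiply by $W^p\operatorname{sgn}g$ and use \eqref{eq:linpovz}. This gives $\frac d{dt}\|g\|_{1,p}\le\int\Lambda(C-cW^p)|g|$, which implies \eqref{eq:gp}.
\end{proof}

\subsection{A Liouville theorem for the linearized equation}
We have $|\cK g|\le\cP|g|$, where $\cP$ and its adjoint are
\[
 \cP g=Q^+(g,M)+Q^+(M,g)+M\nu_g,\qquad
 \cP^*\psi=\int\EE[aE^\gamma(\psi'+\psi_1'+\psi_1)]M_1\,d\mu_1.
\]
For every $\eps>0$ and every measurable $O\subset X$,
\begin{equation}\label{eq:ac}
 \cP^*\one_O\le\nu\,\big(\eps+C_\eps\,\mu(O)\big).
\end{equation}
To see this, use $aE^\gamma\le C\nu\Upsilon_1$ and $\Upsilon M\in L^1(\mu)$. The collisions with $\Upsilon_1M_1>n$ or $J<1/n$ contribute at most $\eps\nu$ for large $n$. The others are bounded by \eqref{eq:J}.

By \eqref{eq:ac}, there is a kernel $P\ge0$ with $\cP^*\psi(x)=\int P(x,y)\psi(y)M(y)\,d\mu(y)$. The interchange and the reversal preserve $MM_1\,d\Sigma$, so $P$ is symmetric. Equivalently, $\cP(M\psi)=M\cP^*\psi$.

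To pass from polynomial weights to equilibrium weights, we split $\cP$ into a bounded part and a small part, following an idea of Mouhot \cite{Mou06}. A comparison argument replaces the spectral gap.

\begin{proposition}[Bounded ancient solutions are stationary]\label{prop:liouville}
Let $h$ solve $\partial_\tau h=\cK h-\nu h$ on $(-\infty,0]$, in integrated form in $L^1$. Suppose that $\{h(\tau)\}$ is uniformly integrable and bounded in every norm $\|\cdot\|_{1,p}$. Then $h$ is independent of $\tau$ and belongs to $M\mathcal I$.
\end{proposition}

\begin{proof}
Step 1: splitting. Write $P=P^\flat+P^\sharp$, with $P^\flat=\min\{P,n\nu(x)\nu(y)\}$, and split $\cP$ accordingly. Both kernels are symmetric. We claim that, for large $n$ and some $c_0>0$,
\begin{equation}\label{eq:small}
 (\cP^\sharp)^*W^2\le(1-c_0)\nu W^2.
\end{equation}
Where $W$ exceeds a suitable constant $R_0$, this follows from \eqref{eq:linpovz}. Suppose that $W(x)\le R_0$, and let $O_x=\{y:P(x,y)>n\nu(x)\nu(y)\}$. Since $\cP^*1=3\nu$, we have $\int_{O_x}\nu M\le3/n$. As $\nu M>0$, it follows that $\mu(O_x\cap\{W\le R\})\to0$ as $n\to\infty$ for each $R$, uniformly in $x$. Moreover,
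\[
 (\cP^\sharp)^*W^2(x)\le R^2\,\cP^*\one_{O_x\cap\{W\le R\}}(x)+R^{-1}\cP^*W^3(x).
\]
By \eqref{eq:linpovz}, the last term is at most $C\nu(x)/R$. Choose $R$, and then $n$ by \eqref{eq:ac}, so that the sum is at most $\nu(x)/2$. This proves \eqref{eq:small}.

Step 2: comparison. By symmetry, $\cP^\sharp(MW^2)\le(1-c_0)\nu MW^2$. Also $\cP^\flat|h|\le n\nu M\int\nu|h|\le C\nu M$. For a large constant $C_*$, the function $z=(|h|-C_*MW^2)_+$ therefore satisfies $\partial_\tau z\le\cP^\sharp z-\nu z$. By \eqref{eq:small},
\[
 \frac d{d\tau}\int W^2z\le-c_0\int\nu W^2z.
\]
Since $\int W^2z$ is bounded, there are $\tau_j\to-\infty$ with $\int\nu W^2z(\tau_j)\to0$. For small $\eps$, the set $\{\nu<\eps\}$ has small measure and lies in $\{W\le2\}$. Uniform integrability thus gives $\int W^2z(\tau_j)\to0$. By monotonicity $z=0$, so $\varphi=h/M$ satisfies $|\varphi|\le C_*W^2$.

Step 3: convexity. We have $\partial_\tau\varphi=\mathcal L\varphi$, where $\mathcal L\varphi=\int\EE[aE^\gamma\Delta\varphi]M_1\,d\mu_1$. This operator maps functions bounded by $W^p$ to functions bounded by $CW^{p+1}$, and on such functions it is symmetric in $L^2(M\mu)$. So $y(\tau)=\int M\varphi^2$ is bounded and twice differentiable, with
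\[
 \dot y=-\frac12\int MM_1(\Delta\varphi)^2\,d\Sigma\le0,\qquad \ddot y=4\int M(\mathcal L\varphi)^2\ge0.
\]
A bounded, convex, nonincreasing function on $(-\infty,0]$ is constant. Hence $\Delta\varphi=0$ and $\partial_\tau\varphi=0$, and Lemma~\ref{lem:inv} completes the proof.
\end{proof}

\subsection{The asymptotic expansion}
Let $\xi\in M\mathcal I$ be the density of $\Xi\,dx$ with respect to $\mu$, and put
\begin{equation}\label{eq:h}
 h(t)=g(t)-e^{-t\nu}g(0)=\int_0^te^{-s\nu}\cS(t-s)\,ds.
\end{equation}

\begin{lemma}[Limits of the normalized remainder]\label{lem:blow}
Let $t_n\to\infty$ and $L_n\ge1$. Suppose that $\|g(t)\|_1\le L_n(1+t)^{-\beta}$ for $t\le t_n$, and put $\eps_n=L_n(1+t_n)^{-\beta}$. Then, for every $p$,
\[
 \|h(t_n)+\mathcal N(t_n)\xi\|_{1,p}=o(\eps_n).
\]
\end{lemma}

\begin{proof}
It suffices to prove the assertion along a subsequence of any given subsequence. By \eqref{eq:laplace}, we may assume that $\mathcal N(t_n)/\eps_n$ converges to some $\lambda\in\R$. Put $h_n(\tau)=h(t_n+\tau)/\eps_n$.

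Step 1: bounds and linearization. By \eqref{eq:gp} and \eqref{eq:laplace},
\begin{equation}\label{eq:apriori}
 \|g(t)\|_{1,p}+\|h(t)\|_{1,p}\le C_pL_n(1+t)^{-\beta},\qquad t\le t_n.
\end{equation}
So $\|h_n(\tau)\|_{1,p}\le C_p$ for $-t_n/2\le\tau\le0$. Furthermore,
\[
 \|\cS-\cK h\|_1\le3\int\nu e^{-t\nu}|g(0)|+C\|g\|_{1,1}^2\le C(1+t)^{-\beta-1}+C\|g\|_{1,1}^2.
\]
On $[t_n/2,t_n]$ this is $o(\eps_n)$, by \eqref{eq:apriori} and Theorem~\ref{thm:conv}. Hence
\begin{equation}\label{eq:hn}
 \partial_\tau h_n=\cK h_n-\nu h_n+o(1)\quad\text{in }L^1,
\end{equation}
uniformly on $[-t_n/2,0]$. In particular, the $h_n$ are uniformly Lipschitz there.

Step 2: the remote past. Fix $\tau\le0$ and $s_*\ge1$, and take $t=t_n+\tau$ in \eqref{eq:h}. By Lemma~\ref{lem:source} and \eqref{eq:laplace}, the range $s\ge t/2$ contributes in $L^1$ at most
\[
 \int_0^{t/2}\|\cS(s)/\Lambda\|_{\infty,q}\,ds\ \int\Lambda e^{-t\nu/2}W^{-q}=o(t)\,O(t^{-\beta-1})=o(\eps_n).
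\]
By \eqref{eq:S1} and \eqref{eq:apriori}, the range $s_*\le s\le t/2$ contributes at most $C\eps_ns_*^{1-\vartheta}$. Therefore
\begin{equation}\label{eq:memory}
 \limsup_{n\to\infty}\Big\|h_n(\tau)-\int_0^{s_*}e^{-s\nu}\cK h_n(\tau-s)\,ds\Big\|_1\le Cs_*^{1-\vartheta},
\end{equation}
with $C$ independent of $\tau$ and $s_*$.

Step 3: the weak limit. By \eqref{eq:ac} and \eqref{eq:memory}, for all $\eps,\delta>0$,
\[
 \limsup_{n\to\infty}\sup_{\mu(O)\le\delta}\int_O|h_n(\tau)|\le Cs_*^{1-\vartheta}+Cs_*(\eps+C_\eps\delta).
\]
So $(h_n(\tau))_n$ is uniformly integrable, and it is tight by Step 1. By the Dunford--Pettis theorem and the Lipschitz bound, a subsequence converges weakly to a limit $h_\infty(\tau)$ for every $\tau\le0$. By the moment bounds, the weak convergence holds in every $L^1(W^p\mu)$. The estimates above do not depend on $\tau$. With \eqref{eq:hn}, they show that $h_\infty$ satisfies the hypotheses of Proposition~\ref{prop:liouville}. Hence $h_\infty$ is a fixed element of $M\mathcal I$.

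By conservation, $\int\varphi\,h(t)=-\int\varphi\,e^{-t\nu}g(0)$ for $\varphi\in\mathcal I$. For $\varphi=1$ this equals $-\mathcal N(t)$. For mass, momentum, and energy we have $|\varphi|\le r$, so it is $O(t^{-\beta-1/\gamma})$ by \eqref{eq:laplace}. Thus $h_\infty=-\lambda\xi$.

Step 4: strong convergence. By \eqref{eq:ac} and the bound $\|\cP g\|_{1,1}\le C\|g\|_{1,2}$, the operator $\cK:L^1(W^2\mu)\to L^1(\mu)$ is weakly compact. A weakly compact operator on an $L^1$ space maps weakly convergent sequences to norm convergent ones \cite{DU77}. So $\cK h_n(\tau)$ converges in $L^1$ for each $\tau$. By \eqref{eq:memory}, $h_n(0)$ is a Cauchy sequence in $L^1$. The higher moment bounds then give $h_n(0)\to-\lambda\xi$ in every norm $\|\cdot\|_{1,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Suppose that $(1+t)^\beta\|g(t)\|_1$ is unbounded. Choose times $t_n\to\infty$ at which it equals its maximum $L_n$ over $[0,t_n]$, with $L_n\to\infty$. Lemma~\ref{lem:blow} and \eqref{eq:laplace} give
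\[
 \eps_n=\|g(t_n)\|_1\le Ct_n^{-\beta}+o(\eps_n)=o(\eps_n),
\]
a contradiction. So Lemma~\ref{lem:blow} applies to every sequence $t_n\to\infty$, with a constant $L_n$. This is \eqref{eq:expansion}. Its two explicit correction terms are $O(t^{-\beta})$ by \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
On $\{r\le1\}$ we have $M\asymp1$ and $\nu\asymp r^\gamma$, and $\nu$ is bounded below elsewhere. So $\Theta(t)\asymp t^{-\beta}$ by \eqref{eq:vol}. The factor $e^{-t\nu}$ is exponentially small on each set $\{r\ge\eps\}$. Therefore
\[
 e^{-t\nu}(f_0-\cM)=(\chi-1)e^{-t\nu}\cM+o(t^{-\beta})\qquad\text{in }L^1,
\]
and \eqref{eq:expansion} becomes
\[
 f(t)-\cM=(1-\chi)\big[\Theta(t)\,\Xi-e^{-t\nu}\cM\big]+o(t^{-\beta}).
\]
The probability densities $e^{-t\nu}\cM/\Theta(t)$ concentrate at $r=0$. They tend to zero in $L^1_{\rm loc}(X)$, and their $L^1$ distance to $\Xi$ tends to $1+\|\Xi\|_{L^1}$. This proves the first two formulas.

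For \eqref{eq:constant}, substitute $m=t^{-1/\gamma}s$ in the part of $\Theta(t)$ over $\{r\le1\}$. We have $t\nu(t^{-1/\gamma}s,v)\to s^\gamma\nu_0(v)$. After multiplication by $t^\beta$, the integrand is dominated by $Cs^{d/2}\exp(-cs^\gamma(1+|v|^2)^\gamma)$, which is integrable. Hence
\[
 t^\beta\Theta(t)\longrightarrow\zeta\varrho(0+)\int_{\R^d}\int_0^\infty s^{d/2}e^{-s^\gamma\nu_0(v)}\,ds\,dv,
\]
and the inner integral equals $\gamma^{-1}\Gamma(\beta)\nu_0(v)^{-\beta}$.
\end{proof}

\end{document}
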